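\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\title{Heapable subsequences via branchings in containment digraphs:\\ tight quasi-polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the complexity of the Longest Heapable Subsequence problem, a generalization of the longest increasing subsequence problem posed by Byers, Heeringa, Mitzenmacher, and Zervas in 2011.
The task is to select as many terms of a sequence as possible so that they can be inserted, in order, as leaves of a binary min-heap.
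Whether the problem is polynomial-time solvable or \textsf{NP}-hard has remained open.
We show that, under the Exponential Time Hypothesis, it is neither.
It can be solved in time $n^{\mathcal O(\log n)}$, and the hypothesis excludes time $n^{o(\log n)}$.
For both bounds we regard a heap as a branching in a containment digraph.
The algorithm normalizes an optimal branching by exchanges and guesses logarithmically many of its branching vertices at a time.
The lower bound uses a telescoping formula for the size of a heap to simulate flows in planar networks.

\bigskip
\noindent{\bf Keywords:} heapable sequence, branching, partially ordered set, quasi-polynomial time, Exponential Time Hypothesis

\bigskip
\noindent{\bf MSC (2020):} 68Q25, 68Q17, 05C85, 05C20, 06A07
\end{abstract}

\section{Introduction}

We study the \textsc{Longest Heapable Subsequence} (LHS) problem, introduced by Byers, Heeringa, Mitzenmacher, and Zervas in~\cite{BHMZ}.
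A sequence is \emph{heapable} if its terms can be inserted into a binary tree in the given order, each as a new leaf, so that no term is smaller than its parent.
The tree need not be complete.
For example, $1,5,3,4$ is heapable and $1,5,4,3$ is not.
The LHS problem asks for a longest heapable subsequence of a given sequence.
(Formal definitions are given in Section~\ref{sec:prelim}.)

\subsection*{Motivation: increasing subsequences and hierarchical hiring}

If every vertex of the tree may have only one child, we obtain the longest increasing subsequence problem, which is solvable in time $\mathcal O(n\log n)$~\cite{Fredman}.
Allowing two children is the most direct way to pass from chains to trees.
Byers et al.\ arrived at this variant from a hiring problem.
Candidates are interviewed one at a time, every new employee reports to a better one hired earlier, and nobody supervises more than two people.
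A longest heapable subsequence describes the largest organization that can be built from a given list of candidates.

\subsection*{State of the art}

Byers et al.~\cite{BHMZ} gave a greedy algorithm that tests whether a sequence is heapable, proved that the test becomes \textsf{NP}-complete if the tree must be complete, and left the complexity of LHS open.
Istrate and Bonchi\c{s}~\cite{IB} showed how to partition a sequence into the fewest heapable subsequences, and Balogh et al.~\cite{Balogh} extended this to arbitrary partial orders using flows.
Basdevant et al.~\cite{Basdevant} analyzed the planar trees that the greedy algorithm produces on random input.

Chandrasekaran et al.~\cite{MBT} studied the more general problem of finding a largest binary tree in an acyclic digraph.
They proved that it is hard to approximate, and gave a randomized algorithm that finds a tree with $k$ vertices in time $2^kn^{\mathcal O(1)}$.
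In~\cite{FPT}, the same authors recorded the complexity of LHS as open and solved the problem in time $\mathcal O((k+1)!\,kn)$ on sequences with $k$ distinct values.\footnote{A bound of the form $k^{\mathcal O(\log k)}n$ has also been quoted for this algorithm. To our knowledge, the bound proved is the factorial one.}
For general sequences, we know of no earlier subexponential algorithm and of no earlier hardness result.

\subsection*{Our results}

We solve LHS in time $n^{\mathcal O(\log n)}$ (Theorem~\ref{thm:alg}) and prove that it cannot be solved in time $n^{o(\log n)}$ unless the Exponential Time Hypothesis (ETH) fails (Theorem~\ref{thm:lower}).
Hence, under the ETH, the problem is neither polynomial-time solvable nor \textsf{NP}-hard, and the exponent of our algorithm is optimal up to a constant factor.

Our formulation in terms of branchings follows the work of Baghirova, Galby, and Milani\v{c}~\cite{BGM} on the Minimum Uncovering Branching problem, which also asks for an optimal branching in a containment digraph.
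For instances of bounded width, they exchange arcs until an optimal branching has few leaves, and hence few vertices at which it branches.
These vertices can be guessed.
The objective telescopes along the rest of the branching, which can then be completed by any perfect matching.

Our proofs have loose analogues of both parts of this idea.
An optimal heap may have linearly many leaves, so we cannot guess all its branching vertices.
After suitable exchanges, however, it is enough to guess those on one path at a time, and counting leaves shows that such a path can be short.
For the lower bound, we construct instances on which the size of a heap telescopes.
A heap then reaches the target size exactly when certain perfect matchings exist, and these matchings encode a flow.

Several other ingredients are known.
The normal form of a heap is the greedy one of~\cite{BHMZ}, and its planar interpretation appears in~\cite{Basdevant}.
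Following the smaller subtree is the standard device of Sleator and Tarjan~\cite{ST}.
Bounds of the form $n^{\Theta(\log n)}$ arise from logarithmic separators also in hyperbolic geometry~\cite{KB}, and all-or-nothing flows were used for hardness proofs in~\cite{BCW}.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the terminology.
We prove the lower bound in Section~\ref{sec:lower} and present the algorithm in Section~\ref{sec:alg}.
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$.
An \emph{$st$-digraph} is an acyclic digraph with exactly one source and one sink, together with a crossing-free drawing in the plane in which every arc points upwards.
We rely on the following two results.

\begin{theorem}[Kameda~\cite{Kameda}; see also~\cite{BFR}]\label{thm:kameda}
Given an $st$-digraph, one can compute in polynomial time two linear orders of its vertices such that, for distinct vertices $v$ and $v'$, there is a path from $v$ to $v'$ if and only if $v$ precedes $v'$ in both orders.
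\end{theorem}

The ETH states that, for some $\varepsilon>0$, \textsc{3-SAT} on formulas with $p$ variables cannot be solved in time $\mathcal O(2^{\varepsilon p})$.

\begin{theorem}[Impagliazzo, Paturi, and Zane~\cite{IPZ}]\label{thm:eth}
Unless the ETH fails, \textsc{3-SAT} on formulas with $p$ variables and $q$ clauses cannot be solved in time $2^{o(p+q)}$.
\end{theorem}

\subsection*{The Longest Heapable Subsequence (LHS) problem}

Let $a_1,\ldots,a_n$ be a sequence of numbers.
Breaking ties by position does not change which subsequences are heapable, so we assume that the sequence is a permutation of $[n]$.
We call the indices $1,\ldots,n$ \emph{elements}.
We say that $i$ \emph{precedes} $j$, and write $i\prec j$, if $i<j$ and $a_i<a_j$.
Equivalently, the interval $[i,2n+1-a_i]$ properly contains the interval $[j,2n+1-a_j]$.
Thus, in the language of~\cite{BGM}, we seek a largest in-tree with in-degrees at most two in the containment digraph of these intervals.

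It is convenient to name the two places for children of an element.
Element $i$ \emph{owns} the two \emph{slots} $2a_i$ and $2a_i+1$.
The number $1$ is the \emph{root slot}.
Its owner is $0$, and we set $0\prec j$ for all $j\in[n]$.
The \emph{slots of} a set $S\subseteq[n]$ are the root slot and the slots owned by elements of $S$.

A \emph{heap} on $S$ is an injective map that assigns to each $j\in S$ a slot of $S$ whose owner precedes $j$.
We say that $j$ \emph{uses} this slot and is a \emph{child} of its owner.
An element without children is a \emph{leaf}, and an unused slot of $S$ is \emph{free}.
The subsequence indexed by $S$ is heapable exactly when there is a heap on $S$.

\noindent\rule[0.5ex]{\linewidth}{1pt}
{\sc Longest Heapable Subsequence (LHS):}\\
\noindent\rule[0.5ex]{\linewidth}{0.5pt}
{\em Input:}\quad A permutation $a_1,\ldots,a_n$ of $[n]$.\\
{\em Task:}\quad Compute the maximum size of a set $S\subseteq[n]$ on which there is a heap.\\
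\noindent\rule[0.5ex]{\linewidth}{1pt}

A set $S$ has $2|S|+1$ slots, and a heap uses $|S|$ of them.

\begin{observation}\label{obs:free}
Every heap on $S$ has exactly $|S|+1$ free slots.
\end{observation}

\section{A lower bound for the running time}\label{sec:lower}

We proceed in three steps.
We first show that heaps can simulate planar flows in which each node forwards only multiples of its own unit.
The units must decrease along arcs, so the length of the sequence grows exponentially with the depth of the network.
Next, we build a gadget of constant depth that carries either nothing or a prescribed large amount.
Finally, we use this gadget to check $d$ linear equations in depth $\mathcal O(d)$.

\subsection{From flows to heaps}

A \emph{quantized network} is an $st$-digraph, whose vertices we call \emph{nodes}, with the following data.
\begin{itemize}
\item Every node $P$ has a positive integer \emph{unit} $u(P)$. The sink has unit $1$, and $u(P)>u(Q)$ for every arc $(P,Q)$.
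\item Every node $P$ other than the sink has a \emph{supply} $s(P)$, which is a possibly negative multiple of $u(P)$.
\item Every arc $(P,Q)$ has a \emph{capacity}, which is a nonnegative multiple of $u(P)$. If the capacity is positive, then $u(Q)$ divides $u(P)$.
\end{itemize}
A \emph{flow} assigns to each arc $(P,Q)$ a multiple of $u(P)$ between zero and its capacity, so that at every node other than the sink the outflow minus the inflow equals the supply.
Arcs of capacity zero carry no flow, but they are subject to the conditions on planarity and units.

\begin{lemma}\label{lem:simulation}
Consider a quantized network with $\nu$ nodes and arcs in total, in which all numbers have absolute value at most $K$ and all paths have at most $h$ arcs.
In time $2^{\mathcal O(h)}(\nu K)^{\mathcal O(1)}$, one can construct a permutation and an integer $\ell$ such that the permutation has a heapable subsequence of length at least $\ell$ if and only if the network has a flow.
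\end{lemma}

\begin{proof}
Denote the sink by $\Omega$.
Below the source, add a node $R$ whose unit is twice that of the source, and an arc of capacity zero from $R$ to the source.
Call the nodes other than $R$ and $\Omega$ \emph{inner}.

A \emph{box} of \emph{yield} $c\ge2$ on an arc $(P,Q)$ is a new path from $P$ to $Q$ with $c-1$ internal vertices, drawn alongside the arc.
Its \emph{price} is $c\,u(Q)-u(P)$.
We create three kinds of boxes.
\begin{itemize}
\item On every arc $(P,Q)$ of capacity $\kappa>0$, we place $\kappa/u(P)$ \emph{optional} boxes of yield $u(P)/u(Q)$.
\item For every inner node $P$, we choose an arc $(P',P)$ and place on it one \emph{feeder} box of yield $\lfloor u(P')/u(P)\rfloor+1+\nu+K$.
\item For every inner node $P$, we choose an arc $(P,Q)$ and place on it $\delta(P)$ \emph{drain} boxes of yield $\lfloor u(P)/u(Q)\rfloor+1$.
\end{itemize}
Optional boxes have price zero.
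Feeders and drains have positive price, and we call them \emph{compulsory}.
We determine the numbers $\delta(P)$ in topological order so that, for every inner node $P$,
\begin{equation}\label{eq:balance}
\binom{\text{total yield of the compulsory}}{\text{boxes ending at }P}
-\binom{\text{number of compulsory}}{\text{boxes starting at }P}=\frac{s(P)}{u(P)}\,.
\end{equation}
At most $\nu$ feeders start at $P$, and $s(P)/u(P)\le K$.
The yield of the feeder ending at $P$ therefore ensures that $\delta(P)>0$.

Let us bound the size of the construction.
A drain from $P'$ to $P$ has yield at most $2u(P')/u(P)$.
Hence
\[
u(P)\delta(P)\le \mathcal O\big(K(\nu+K)\big)+2\sum_{P'}u(P')\delta(P')\,,
\]
where the sum is over the nodes $P'$ whose drains end at $P$.
All drains of a node end at the same node.
When we unroll this inequality, each node thus contributes at most once, with a factor of at most $2^h$.
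It follows that the boxes have at most $2^h(\nu K)^{\mathcal O(1)}$ vertices in total.

The union of the boxes is an $st$-digraph with source $R$ and sink $\Omega$.
List the internal vertices of the boxes in the first order given by Theorem~\ref{thm:kameda}, and replace each by its rank among them in the second order.
We obtain a permutation whose elements are these vertices and whose relation $\prec$ is reachability.
Let
\[
\ell=u(R)-1+\sum_{b}\operatorname{price}(b)\,,
\]
where $b$ ranges over all boxes.

Give the root slot the \emph{value} $u(R)$, and give every slot owned by an element of a box ending at $Q$ the value $u(Q)$.
We say that these slots \emph{arrive} at $R$ and at $Q$, respectively.

\begin{claim}\label{clm:telescope}
Every heap on a set $S$ satisfies $|S|\le\ell$. Equality holds if and only if
\begin{itemize}
\item[(i)] $S$ meets every compulsory box;
\item[(ii)] whenever $S$ meets a box, it contains all its elements, exactly one of them uses a slot from outside the box, and this slot arrives at the first node of the box; and
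\item[(iii)] every free slot arrives at $\Omega$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of the claim]
Consider a box $b$ from $P$ to $Q$ of yield $c$ that contains $p\ge1$ elements of $S$.
Suppose that $k$ of these elements use slots from outside $b$; note that $k\ge1$.
Of the $2p$ slots they own, $p-k$ are used inside $b$.
The other $p+k$ are free or used in other boxes.
Let $g(b)$ be the total value of these $p+k$ slots minus the total value of the $k$ outside slots.

Each outside slot arrives at a node from which $P$ is reachable.
Its value is thus at least $u(P)$, with equality only if it arrives at $P$.
Therefore
\[
g(b)\le(c-1+k)\,u(Q)-k\,u(P)=\operatorname{price}(b)-(k-1)\big(u(P)-u(Q)\big)\le\operatorname{price}(b)\,,
\]
and equality holds throughout exactly when $b$ satisfies (ii).
For a box $b$ that $S$ does not meet, set $g(b)=0$.
This is at most the price of $b$, with equality exactly when $b$ is optional.

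In the sum $u(R)+\sum_b g(b)$, the values of all used slots cancel.
What remains is the total value of the free slots.
Every slot has value at least $1$, with equality exactly when it arrives at $\Omega$.
By Observation~\ref{obs:free},
\[
|S|+1\le u(R)+\sum_b g(b)\le\ell+1\,,
\]
and the conditions for equality are (i)--(iii).
\end{proof}

Suppose that there is a heap on a set $S$ of size $\ell$, and call the boxes that meet $S$ \emph{selected}.
By Claim~\ref{clm:telescope}, a selected box of yield $c$ ending at an inner node $P$ passes exactly $c$ slots to other boxes.
All these boxes start at $P$, and each selected box starting at $P$ takes exactly one such slot.
Hence, for every inner node $P$,
\begin{equation}\label{eq:matching}
\binom{\text{total yield of the selected}}{\text{boxes ending at }P}
=\binom{\text{number of selected}}{\text{boxes starting at }P}\,.
\end{equation}
Let each selected optional box on an arc $(P,Q)$ carry the amount $u(P)$, which equals its yield times $u(Q)$.
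Subtracting \eqref{eq:balance} from \eqref{eq:matching} and multiplying by $u(P)$ shows that these amounts form a flow.

Conversely, given a flow, select all compulsory boxes and the corresponding number of optional boxes on each arc.
Then \eqref{eq:matching} holds.
Within each selected box, make every element except the first a child of the previous one.
A box of yield $c$ is left with $c$ unused slots.
At each inner node, choose any perfect matching between the unused slots arriving there and the first elements of the selected boxes starting there.
Give the root slot to the first element of the only box starting at $R$.
The result is a heap satisfying (i)--(iii), so it has $\ell$ elements.
\end{proof}

\subsection{All-or-nothing cables}

A node $P$ can send an indivisible amount along a single arc only if the amount is $u(P)$.
The next gadget ties any number of such arcs together.
It works because the equation $9y+2\xi=8\gamma+3\eta$ has only the two constant solutions in $\{0,1\}^4$.

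Let $P$ and $Q$ be nodes with $u(P)=18\,u(Q)$, and let $B=r\,u(P)$ for a positive integer $r$.
Put $\theta=2u(Q)$, so that $u(P)=9\theta$.
A \emph{cable of size $B$} from $P$ to $Q$ has new nodes $X_0,\ldots,X_r$ and $G_k,M_k,H_k,Y_k,Z_k$ for $k\in[r]$.
Its data are given in the following table.
All numbers are to be multiplied by $\theta$, and both $Z_0$ and $Y_{r+1}$ stand for $Q$.

\begin{center}
\begin{tabular}{c|c|c|l}
node & unit & supply & out-neighbors from left to right (capacity)\\\hline
$P$ & $9$ & & $X_0\,(0)$, and then $Y_k\,(9)$, $G_k\,(0)$, $X_k\,(0)$ for $k=1,\ldots,r$\\
$X_k$ & $2$ & $2$ & $Z_k\,(2)$, $Y_{k+1}\,(2)$\\
$G_k$ & $8$ & $8$ & $Y_k\,(8)$, $M_k\,(8)$\\
$M_k$ & $4$ & $0$ & $H_k\,(0)$, $Z_k\,(8)$\\
$H_k$ & $3$ & $3$ & $Y_k\,(3)$, $Z_k\,(3)$\\
$Y_k$ & $1$ & $-11$ & $Q\,(0)$\\
$Z_k$ & $1$ & $-2$ & $Q\,(9)$
\end{tabular}
\end{center}

Units decrease along all arcs, and they divide as required along the arcs of positive capacity.
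Figure~\ref{fig:cable} shows an upward drawing without crossings.
Every path in the cable has at most five arcs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9,every node/.style={inner sep=2pt}]
\node (P) at (3,0) {$P$};
\node (X0) at (0,1.2) {$X_0$};
\node (G) at (3.2,1.2) {$G_1$};
\node (X1) at (6,1.2) {$X_1$};
\node (M) at (4,2.2) {$M_1$};
\node (H) at (3.2,3.2) {$H_1$};
\node (Y) at (1.6,4) {$Y_1$};
\node (Z) at (4.8,4) {$Z_1$};
\node (Q) at (3,5.4) {$Q$};
\foreach \a/\b in {P/X0,P/G,P/X1,M/H,Y/Q} \draw[->,dashed] (\a)--(\b);
\foreach \a/\b in {P/Y,X0/Y,G/Y,G/M,M/Z,H/Y,H/Z,X1/Z,Z/Q} \draw[->] (\a)--(\b);
\draw[->] (X0) to[out=90,in=185] (Q);
\draw[->] (X1) to[out=90,in=-5] (Q);
\end{tikzpicture}
\caption{A cable with $r=1$. Dashed arcs have capacity zero. For larger $r$, the part between $X_0$ and $X_1$ is repeated side by side.}\label{fig:cable}
\end{figure}

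\begin{lemma}\label{lem:cable}
Suppose that amounts are assigned to the arcs of a cable so that the flow conditions hold on its arcs and at its new nodes.
Then there is $x\in\{0,1\}$ such that $P$ sends $xB$ into the cable and $Q$ receives $xB+4u(Q)$ from it.
Both values of $x$ are attained by such assignments.
\end{lemma}

\begin{proof}
We measure amounts in multiples of $\theta$.
Each of $X_k$, $G_k$, and $H_k$ has no inflow and a supply equal to its unit, so it sends its whole supply along one of its two arcs.
Let $\xi_k$, $\gamma_k$, and $\eta_k$, respectively, be $1$ if this is the right arc and $0$ if it is the left arc.
The arc $(P,Y_k)$ carries $9y_k$ with $y_k\in\{0,1\}$.
The node $M_k$ forwards its inflow to $Z_k$.

The condition at $Y_k$ reads $9y_k+2\xi_{k-1}+8(1-\gamma_k)+3(1-\eta_k)=11$, that is,
\[
9y_k+2\xi_{k-1}=8\gamma_k+3\eta_k\,.
\]
The left side lies in $\{0,2,9,11\}$ and the right side lies in $\{0,3,8,11\}$.
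Hence $y_k=\xi_{k-1}=\gamma_k=\eta_k$.

The node $Z_k$ must therefore send $11\xi_{k-1}-2\xi_k$ to $Q$.
This amount lies between $0$ and $9$ if and only if $\xi_k=\xi_{k-1}$.
Thus all the variables have a common value $x$, and either value satisfies all the conditions.
The node $P$ sends $9rx$.
The node $Q$ receives $9rx$ from $Z_1,\ldots,Z_r$, and $2(1-x)+2x=2$ from $X_0$ and $X_r$.
\end{proof}

\subsection{The reduction}

An instance of \textsc{Vector Sum} consists of vectors $w_1,\ldots,w_m,b\in\{0,\ldots,A\}^d$, where $A\ge1$.
The question is whether $\sum_j x_jw_j=b$ for some $x\in\{0,1\}^m$.
We write $w_{i,j}$ for the $i$th coordinate of $w_j$.

\begin{lemma}\label{lem:vector}
In time $2^{\mathcal O(d)}(mA)^{\mathcal O(1)}$, an instance of \textsc{Vector Sum} can be transformed into an equivalent instance of the decision version of LHS.
\end{lemma}

\begin{proof}
Double the number of vectors by adding zero vectors, and let $m$ denote the new number.
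If there is a solution, there is now one with exactly $m/2$ ones.
For $0\le i\le d+1$, put $V_i=18^{d+1-i}$.
Further, put $\Lambda=V_0A$ and
\[
B_{i,j}=(d+2)\Lambda-V_0\sum_{i'=1}^{i}w_{i',j}\qquad(0\le i\le d,\ j\in[m])\,.
\]
Each $B_{i,j}$ is a multiple of $V_0$ and is larger than $\Lambda$.

We construct a quantized network with one column for each vector.
It has nodes $P_{i,j}$ of unit $V_i$ for $0\le i\le d+1$ and $j\in[m]$.
All the nodes $P_{0,j}$ are identified into the source, and all the nodes $P_{d+1,j}$ into the sink.
For $0\le i\le d$, a cable of size $B_{i,j}$ leads from $P_{i,j}$ to $P_{i+1,j}$.

For $i\in[d]$ and $j\in[m-1]$, we add a node $N_{i,j}$ of unit $2V_i$ and supply $\Lambda$.
It has arcs of capacity $\Lambda$ to $P_{i,j}$ and $P_{i,j+1}$, and an arc of capacity zero from $P_{i-1,j}$.
We draw it between the cables that end at $P_{i,j}$ and $P_{i,j+1}$, which creates no crossing.

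The source has supply $(m/2)(d+2)\Lambda$.
For $i\in[d]$, the node $P_{i,j}$ has supply $-4V_i-\Lambda$ if $j<m$, and $-4V_i-V_0b_i$ if $j=m$.

Let $x_{i,j}\in\{0,1\}$ be the value that Lemma~\ref{lem:cable} associates with the cable from $P_{i,j}$ to $P_{i+1,j}$.
Let $z_{i,j}$ be the amount sent from $N_{i,j}$ to $P_{i,j+1}$, so that $N_{i,j}$ sends $\Lambda-z_{i,j}$ to $P_{i,j}$.
Set $z_{i,0}=0$ and $z_{i,m}=V_0b_i$.
The remaining flow conditions are
\begin{equation}\label{eq:grid}
\sum_{j\in[m]}x_{0,j}=\frac m2
\qquad\text{and}\qquad
B_{i,j}\,x_{i,j}+z_{i,j}=B_{i-1,j}\,x_{i-1,j}+z_{i,j-1}\quad(i\in[d],\ j\in[m])\,,
\end{equation}
where every $z_{i,j}$ is a multiple of $2V_i$ between $0$ and $\Lambda$.

Suppose that there is a flow.
All cable sizes exceed $\Lambda$, so \eqref{eq:grid} forces $x_{i,j}=x_{i-1,j}$.
Denote the common value in column $j$ by $x_j$.
Then $z_{i,j}=z_{i,j-1}+V_0w_{i,j}x_j$, and summing over $j$ gives $\sum_jw_{i,j}x_j=b_i$ for every $i$.

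Conversely, let $x$ be a solution with $m/2$ ones.
Set $x_{i,j}=x_j$ and $z_{i,j}=V_0\sum_{j'\le j}w_{i,j'}x_{j'}$.
These numbers satisfy \eqref{eq:grid}.
Moreover, $z_{i,j}$ is a multiple of $2V_i$, and $0\le z_{i,j}\le V_0b_i\le\Lambda$.
Hence there is a flow.

Every path in the network has at most $5(d+1)$ arcs.
The size of the network and all its numbers are at most $2^{\mathcal O(d)}(mA)^{\mathcal O(1)}$.
Lemma~\ref{lem:simulation} completes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
Unless the ETH fails, LHS cannot be solved in time $n^{o(\log n)}$.
\end{theorem}

\begin{proof}
We start from the textbook reduction of \textsc{3-SAT} to subset sum.
Given a formula with $p$ variables and $q$ clauses, introduce one digit for each variable and one for each clause.
For each literal, take an item with a $1$ in the digit of its variable and in the digits of the clauses containing it.
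For each clause, take two items with a single $1$ in the digit of that clause.
All other digits are $0$.
The target has a $1$ in each variable digit and a $3$ in each clause digit.
The formula is satisfiable if and only if some set of items sums to the target digit by digit.

Let $d=\lceil\sqrt{p+q}\,\rceil$.
Split the digits into $d$ groups of at most $d$ digits, and read each group as a number in base $6$.
No digit of a sum of distinct items exceeds $5$, so there are no carries.
We thus obtain an equivalent instance of \textsc{Vector Sum} with $m=2(p+q)$ and $A=6^d$.

Lemma~\ref{lem:vector} turns it, in time $2^{\mathcal O(\sqrt{p+q})}$, into an instance of LHS of length $n\le2^{\mathcal O(\sqrt{p+q})}$.
An algorithm with running time $n^{o(\log n)}=2^{o(\log^2n)}$ would then decide the formula in time $2^{o(p+q)}$, contrary to Theorem~\ref{thm:eth}.
\end{proof}

\section{A quasi-polynomial algorithm}\label{sec:alg}

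We begin with an outline.
Think of the index as time and of a slot as a height.
After exchanges, the slots of a heap keep their vertical order as the heap grows.
A path of the heap that ends in a free slot therefore separates the elements above it from those below it.
Such a path can stop at the first element with fewer than two children, and it can always turn towards fewer leaves, so it needs only logarithmically many elements.
Our subproblems are the regions between two such paths.
When a new slot appears between them, we guess a third path starting there and split the region in two.

Consider a heap on $S$.
For $0\le t\le n$, let $L_t$ be the set of slots of $S$ whose owner is at most $t$ and which are not used by an element $j\le t$.
The heap is \emph{normal} if every $j\in S$ uses the largest slot of $L_{j-1}$ that is smaller than $2a_j$.
The next lemma is due to Byers et al.~\cite{BHMZ}; we include the short exchange argument.

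\begin{lemma}\label{lem:normal}
If there is a heap on $S$, then there is a normal heap on $S$.
\end{lemma}

\begin{proof}
Let $j$ be the first element that violates the condition.
It uses a slot $e$, while the required slot is some $f\in L_{j-1}$ with $e<f<2a_j$.
Assign $f$ to $j$.
If $f$ was used by an element $j'$, assign $e$ to $j'$.
In that case $j'>j$ and $e<f<2a_{j'}$, so the owner of $e$ precedes $j'$.
We obtain a heap in which no element up to $j$ violates the condition, and we repeat.
\end{proof}

For convenience, we introduce two \emph{boundary slots} $0$ and $2n+2$.
They have owner $0$, are always free, and are added to every $L_t$.
In a normal heap, $L_j=L_{j-1}$ for $j\notin S$.
For $j\in S$, the two slots of $j$ take the place of the slot that $j$ uses, at the same position in the increasing order of $L_{j-1}$.

Let $\lambda=\lfloor\log_2n\rfloor+1$.
A \emph{track at time $t$} is a sequence of slots $W=(e_0,\ldots,e_k)$ with $0\le k\le\lambda$ whose owners satisfy
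\[
o_0\prec o_1\prec\cdots\prec o_k\,,\qquad o_0\le t\,,\qquad\text{and}\qquad t<o_1\ \text{ if }k\ge1\,.
\]
The \emph{elements} of $W$ are $o_1,\ldots,o_k$, and we write $|W|=k$.
For $\tau\ge t$, let $W(\tau)$ be the last slot of $W$ whose owner is at most $\tau$.
We obtain a track $W'$ at time $t+1$ from $W$ by deleting $e_0$ if $o_1=t+1$, and by changing nothing otherwise.

A \emph{corridor} is a triple $(t,U,D)$, where $U$ and $D$ are tracks at time $t$ without a common element and $U(\tau)>D(\tau)$ for all $\tau$ with $t\le\tau\le n$.
A slot $e$ with owner $\tau$ is \emph{inside} the corridor if $\tau>t$ and $D(\tau)<e<U(\tau)$.
An element is \emph{inside} if both its slots are.

A track $(e_0,\ldots,e_k)$ at time $t$ \emph{follows} a heap if $e_0\in L_t$, each $o_i$ with $i\ge1$ uses $e_{i-1}$, and $e_k$ is free.
In this case $W(\tau)\in L_\tau$ for all $\tau\ge t$.

\begin{lemma}\label{lem:tracks}
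For a normal heap and $0\le t\le n$, the following hold.
\begin{itemize}
\item[(i)] Every slot of $L_t$ is the first slot of a track at time $t$ that follows the heap.
\item[(ii)] If two tracks $U$ and $D$ at time $t$ follow the heap and $U(t)>D(t)$, then $(t,U,D)$ is a corridor.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), start with the given slot and stop as soon as the current slot is free.
Otherwise, let $j$ be the element using it.
If $j$ owns a free slot, append that slot.
If not, $j$ has two children, and we append the slot used by a child whose subtree has at most half of the leaves of the subtree of $j$.
If this produces $k\ge1$ elements, then the subtree of the first one has at least $2^{k-1}$ leaves.
Hence $k\le\lambda$.

For (ii), recall that the slots of a new element take the place of the slot it uses.
By induction, $U(\tau)>D(\tau)$ for all $\tau\ge t$.
A common element $j$ would use both $U(j-1)$ and $D(j-1)$, which is impossible.
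\end{proof}

We now define a number $F(t,U,D)$ for every corridor, by downward induction on $t$.
Set $F(n,U,D)=0$.
For $t<n$, say that the corridor \emph{splits at $e$} if $t+1$ is an element of $U$ or $D$ and its other slot $e$, the one not on that track, is inside the corridor.
Let $F(t,U,D)$ be the maximum of $F(t+1,U',D')$ and, if the corridor splits at $e$, of all the numbers
\begin{equation}\label{eq:split}
|W|+F(t+1,U',W)+F(t+1,W,D')\,,
\end{equation}
where $W$ is a track at time $t+1$ starting with $e$ such that both triples are corridors.

The next two lemmas show that $F$ counts only elements that can be added to a heap, and that it counts all the relevant elements of a normal heap.

\begin{lemma}\label{lem:sound}
For every corridor $(t,U,D)$, there are a set $S$ of $F(t,U,D)$ elements inside it and an injective map assigning to each $j\in S$ a slot inside it.
The owner of this slot precedes $j$, and it belongs to $S$ or is an element of $U$ or $D$.
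\end{lemma}

\begin{proof}
We use downward induction on $t$.
The statement is immediate if $t=n$ or if $F(t,U,D)=F(t+1,U',D')$.
Otherwise, the maximum is attained in \eqref{eq:split} by some track $W=(e_0,\ldots,e_k)$ with owners $o_0,\ldots,o_k$.
Let $S_1$ and $S_2$ be the sets given by induction for $(t+1,U',W)$ and $(t+1,W,D')$.
Put $S=S_1\cup S_2\cup\{o_1,\ldots,o_k\}$.
Keep the maps on $S_1$ and $S_2$, and assign $e_{i-1}$ to $o_i$.

The elements of $S_1$ and $S_2$ are inside $(t,U,D)$.
An element $j$ of $W$ owns $W(j)$, which lies strictly between $D(j)$ and $U(j)$.
It is not an element of $U$ or $D$, so it owns neither of these two slots.
Its slots are consecutive integers, so $j$ is inside as well.

Both slots of an element $j\in S_1$ are larger than $W(j)$, and both slots of an element $j\in S_2$ are smaller than $W(j)$.
Hence the three parts of $S$ are disjoint, and $|S|$ equals \eqref{eq:split}.
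Similarly, an assigned slot with owner $\tau$ is larger than, smaller than, or equal to $W(\tau)$, according to whether it is assigned to an element of $S_1$, of $S_2$, or of $W$.
The combined map is therefore injective, and all assigned slots are inside $(t,U,D)$.
Their owners lie in $S$ or are elements of $U$ or $D$; for $e_0$, this holds because $o_0=t+1$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $U$ and $D$ be tracks at time $t$ that follow a normal heap on $S$.
Suppose that $U(t)>D(t)$ and that these two slots are consecutive in $L_t$.
Then at most $F(t,U,D)$ elements of $S$ are inside $(t,U,D)$.
\end{lemma}

\begin{proof}
Again we use downward induction on $t$, and the case $t=n$ is trivial.
Let $t<n$.
No slot of $L_t$ lies between $D(t)$ and $U(t)$.
If $t+1\in S$, then $t+1$ is thus an element of $U$ or $D$, or its slots replace a slot above $U(t)$ or below $D(t)$.
In each case, $t+1$ is not inside the corridor.

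If the corridor does not split, then $U(t+1)$ and $D(t+1)$ are consecutive in $L_{t+1}$.
We apply the induction hypothesis to $(t+1,U',D')$.

If the corridor splits at $e$, then $D(t+1)$, $e$, and $U(t+1)$ are consecutive in $L_{t+1}$.
By Lemma~\ref{lem:tracks}, some track $W$ at time $t+1$ starts with $e$ and follows the heap, and both $(t+1,U',W)$ and $(t+1,W,D')$ are corridors.
Let $j\in S$ be inside $(t,U,D)$.
Either $j$ is an element of $W$, or both its slots lie on the same side of $W(j)$.
In the latter case, $j$ is inside one of the two smaller corridors.
By induction, the number of such elements $j$ is at most \eqref{eq:split}.
\end{proof}

We can now state and analyze the algorithm.

\begin{theorem}\label{thm:alg}
A longest heapable subsequence of a sequence of length $n$ can be computed in time $n^{\mathcal O(\log n)}$.
\end{theorem}

\begin{proof}
Let $\top=(2n+2)$ and $\bot=(0)$ be the tracks consisting of a single boundary slot.

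\medskip
\noindent\textbf{Algorithm}
\begin{itemize}
\item[1.] For $t=n,n-1,\ldots,0$, compute $F(t,U,D)$ for all corridors $(t,U,D)$.
\item[2.] Return the maximum of $|W|+F(0,\top,W)+F(0,W,\bot)$ over all tracks $W$ at time $0$ that start with the root slot.
\end{itemize}

\noindent\textbf{Correctness.}
Let $W$ be a track considered in Step 2.
Apply Lemma~\ref{lem:sound} to the corridors $(0,\top,W)$ and $(0,W,\bot)$, and assign to each element of $W$ the preceding slot of $W$.
As in the proof of that lemma, the three sets of elements are disjoint, and so are the three sets of assigned slots.
Every assigned slot is the root slot or is owned by one of the chosen elements.
We obtain a heap, so the returned number is at most the optimum.

Conversely, let $S$ be an optimal set.
By Lemma~\ref{lem:normal}, there is a normal heap on $S$, and for this heap $L_0=\{0,1,2n+2\}$.
The tracks $\top$ and $\bot$ follow the heap.
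By Lemma~\ref{lem:tracks}, so does some track $W$ at time $0$ starting with the root slot.
Every element of $S$ is an element of $W$ or is inside $(0,\top,W)$ or $(0,W,\bot)$.
Lemma~\ref{lem:complete} shows that the returned number is at least $|S|$.
An optimal heap is recovered by recording the tracks that attain the maxima.

\medskip
\noindent\textbf{Time complexity.}
At each time there are at most $(\lambda+1)(2n+3)^{\lambda+1}=n^{\mathcal O(\log n)}$ tracks.
The algorithm spends polynomial time on each choice of $t$ and three tracks $U$, $D$, and $W$.
The total is $n^{\mathcal O(\log n)}$.
\end{proof}

If LHS were \textsf{NP}-hard, Theorem~\ref{thm:alg} would give a quasi-polynomial algorithm for \textsc{3-SAT}, contradicting the ETH.
Together with Theorem~\ref{thm:lower}, this answers the question of Byers et al.

\begin{corollary}
Assuming the ETH, the decision version of LHS belongs to \textsf{NP} but is neither in \textsf{P} nor \textsf{NP}-complete.
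\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have shown that the \textsc{Longest Heapable Subsequence} problem can be solved in time $n^{\mathcal O(\log n)}$ and, under the ETH, not in time $n^{o(\log n)}$.
The logarithm has the same origin in both bounds: a heap cannot keep branching in every direction for more than logarithmically many steps.
This limits both the length of a track and the number of equations that a sequence can check.

The following questions remain.
\begin{enumerate}
\item[i)] Does LHS admit a polynomial-time approximation scheme? Our reduction guarantees a gap of only one element.
\item[ii)] Is LHS fixed-parameter tractable when parameterized by the width of $\prec$, that is, by the length of a longest decreasing subsequence?
\item[iii)] What is the complexity of finding a largest heap in a partial order of dimension three, where the planar separation used in Section~\ref{sec:alg} is not available?
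\end{enumerate}

\end{document}
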